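\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theoremA}{Theorem A}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title{A short proof of the P\'olya--Szeg\H{o} inequalities for polygons}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Let $n\ge3$ and $1\le q\le2$. We give a short proof of Wang's theorem that, at fixed area, the regular $n$-gon is the only simple polygon with at most $n$ sides that minimizes the Dirichlet quotient $\inf\int|\nabla u|^2/(\int|u|^q)^{2/q}$. This contains the polygonal Saint-Venant and Faber--Krahn inequalities. The longest part of the existing proof shows, by second-variation estimates with numerical constants, that the mixed quotient of an isosceles triangle is convex in its opening. We derive this convexity from the maximum principle and a Pohozaev identity. The partition of a nonconvex polygon is obtained from a triangulation and the Knaster--Kuratowski--Mazurkiewicz lemma. One argument covers all $n$ and $q$, and it uses no numerical estimate.
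\end{abstract}

\section{Introduction}\label{sec:intro}
P\'olya and Szeg\H{o} conjectured that a regular polygon has larger torsional rigidity and smaller first Dirichlet eigenvalue than any other polygon with the same area and number of sides \cite{ps}. Steiner symmetrization settles three and four sides. The remaining cases were proved in November 2026 \cite{wang,bbf,li}.

A simple polygon is the open region bounded by a closed polygonal Jordan curve, and its sides are the maximal segments of that curve. For $1\le q\le2$ put
\[
 \lambda_q^{\rm S}(P)=\inf_{0\ne v\in H^1_0(P)}
 \frac{\int_P|\nabla v|^2}{(\int_P|v|^q)^{2/q}} .
\]
This is the reciprocal of the torsional rigidity when $q=1$ and the first Dirichlet eigenvalue when $q=2$. Let $R_n$ denote a regular $n$-gon.

\begin{theorem}[Wang \cite{wang}]\label{thm:main}
If $n\ge3$, $1\le q\le2$ and $P$ is a simple polygon with at most $n$ sides, then
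\[
 |P|^{2/q}\lambda_q^{\rm S}(P)\ge|R_n|^{2/q}\lambda_q^{\rm S}(R_n),
\]
with equality if and only if $P$ is a regular $n$-gon.
\end{theorem}

\paragraph{The three ingredients.}
Fix $q$. A \emph{cell} is a convex polygon $Q$ with a marked side, its \emph{base}, such that the two base angles have sum less than $\pi$. Its \emph{opening} is $\pi$ minus this sum. For nonzero $v\in H^1(Q)$ vanishing on the base, set
\[
 \mathcal R_Q(v)=\int_Q|\nabla v|^2\Big/\Big(\frac1{|Q|}\int_Q|v|^q\Big)^{2/q}.
\]
This quotient is invariant under similarities. Let $I_\alpha$ be an isosceles triangle with apex angle $\alpha$, based on the side opposite the apex. We call $F(\alpha)=\min\mathcal R_{I_\alpha}>0$ the \emph{profile}.

\emph{A cell comparison.} On any cell of opening $\alpha$ one has $\mathcal R_Q\ge F(\alpha)$ (Lemma~\ref{lem:cell}).

\emph{A partition.} If $0\le b<2\pi/n$, a polygon of area one with at most $n$ sides can be cut into cells $Q_i$, based on its boundary, with openings $\alpha_i\ge b+(2\pi-nb)|Q_i|$ (Lemma~\ref{lem:partition}).

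\emph{Angular convexity.} We take $b$ to be the zero of a supporting line of $F$ at $2\pi/n$. The cell inequalities then add up to Theorem~\ref{thm:main}. The line is provided by the following result.

\begin{theoremA}
For every $1\le q\le2$ the profile $F$ is strictly convex on $(0,\pi)$.
\end{theoremA}

Here is the reason for the convexity. Scale the triangle and its minimizer so that $-\Delta u=u^{q-1}$ and $u^q$ has mean one. A Pohozaev identity expresses $F'$ through the restriction of $u$ to one of the equal sides. By the maximum principle this restriction increases with the opening. A one-dimensional inequality then shows that $F'$ increases too.

\subsection{Relation to earlier work}
The three-step scheme is not new. Solynin and Zalgaller balanced angles against areas in their work on logarithmic capacity \cite{sz}. Bogosel, Bucur and Fragal\`a introduced mixed cells and angular concavity for torsion \cite{bbf-local} and proved the case $q=1$ \cite{bbf}. We use the scheme in the form found in Li's proof for $q=2$ \cite{li} and in the revised version of Wang's paper \cite{wang}.

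The main new step is the proof of Theorem~A in Section~\ref{sec:convexity}. Wang proves $F''>0$ by dividing the range of $(q,\alpha)$ into several regions and estimating the second variation in each \cite[Section~5 and Part~II]{wang}. Li proves convexity for $q=2$ and $\alpha\le\pi/2$, also by explicit estimates \cite[Sections~3--4]{li}. The authors of \cite{bbf} asked for a transparent proof of the eigenvalue case. Our argument combines classical tools: Picone's identity, the Rellich--Pohozaev identity, a nodal domain argument and a Weierstrass calibration. It gives no lower bound for $F''$, and we do not reprove the stability estimates of \cite{wang}.

Lemma~\ref{lem:cell} is \cite[Lemma~2.1]{wang}, and we keep Wang's strip and two rearrangements. The representation \eqref{eq:riesz} is due to Li \cite[Section~2.2]{li}. To equalize the base angles we use a mixture of Gaussians, in place of Wang's series and Li's Fourier transform.

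Partitions as in Lemma~\ref{lem:partition} appear in \cite[Lemma~5.1]{li} and \cite[Section~4]{wang}, where they are used with $nb<\pi$. From Wang we take the notion of a cap, the cut at a reflex junction and the idea of starting from a central triangle. We use such a triangle at every stage. This removes the weighted distance cells and the shortest paths of that construction. It also removes the restriction on $b$, so triangles and quadrilaterals need no separate treatment.

Everything borrowed from \cite{wang,li} is proved below.

\section{Comparison of a cell with an isosceles triangle}\label{sec:cell}
We use three standard inequalities. Steiner symmetrization does not increase the Dirichlet integral \cite[Ch.~II]{kawohl}. The Hardy--Littlewood inequality states that $\int kf\le\int kf^*$ on $\mathbb R$ when $f,k\ge0$ and $k$ is symmetric decreasing, where $f^*$ is the symmetric decreasing rearrangement. If $k$ is strictly symmetric decreasing, equality forces $f=f^*$ \cite[Theorem~3.4]{ll}. Chebyshev's inequality states that
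\[
 \int fg\,d\mu\int d\mu\le\int f\,d\mu\int g\,d\mu
\]
for $f$ nonincreasing and $g$ nondecreasing. It is strict if $g$ is strictly increasing and $f$ is not almost everywhere constant.

\begin{lemma}[The cell comparison]\label{lem:cell}
Let $Q$ be a cell of opening $\alpha$, and let $0\ne v\in H^1(Q)$ vanish on its base. Then $\mathcal R_Q(v)\ge F(\alpha)$. If equality holds, $Q$ is a triangle with equal base angles.
\end{lemma}

\begin{proof}
\emph{Step 1: strip coordinates.}
We may assume $v\ge0$. Map the upper half-plane conformally onto $Q$, with the negative axis going to the base. Let $\pi c'$ and $\pi c''$ be the angles at the images of $0$ and $\infty$, and put $c=c'+c''=1-\alpha/\pi$ and $\delta=c'-c''$. By the Schwarz--Christoffel formula, the derivative of the map is a multiple of
\[
 \zeta^{c'-1}\prod_j(\zeta-\xi_j)^{-c_j},\qquad \xi_j>0,\quad c_j>0,\quad \sum_jc_j=c .
\]
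Write $\zeta=e^{x+iy}$, pull $v$ back to $0<y<\pi$ and extend it evenly in $y$. This doubles the energy. By Poincar\'e's inequality in $y$, the result, still called $v$, lies in $H^1_0(\Sigma)$, where $\Sigma=\mathbb R\times(-\pi,\pi)$. The area element becomes a multiple of
\[
 J=|\zeta|^{2c'}\prod_j|\zeta-\xi_j|^{-2c_j}.
\]
For a triangle we can take $\xi_1=1$, and then $J$ is a multiple of
\[
 K_\delta(x,y)=e^{\delta x}k_y(x),\qquad k_y(x)=(\cosh x-\cos y)^{-c}.
\]
In particular $K_0$ corresponds to $I_\alpha$.

Let $v^\circ$ be the Steiner symmetrization of $v$ in $y$, and $v^*$ that of $v^\circ$ in $x$. Then $v^*\in H^1_0(\Sigma)$ is a nonincreasing function of $|x|$ and of $|y|$, and its energy is at most that of $v$. It defines a test function on $I_\alpha$, since a function with finite Dirichlet integral on a triangle belongs to $H^1$. With the notation $\langle f\rangle_J=\int_\Sigma fJ/\int_\Sigma J$, it suffices to prove
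\begin{equation}\label{eq:goal}
 \langle v^q\rangle_J\le\langle(v^*)^q\rangle_{K_0},
\end{equation}
with strict inequality unless $\delta=0$ and there is only one $\xi_j$.

\emph{Step 2: equalizing the base angles.}
We show that
\begin{equation}\label{eq:tilt}
 \langle(v^\circ)^q\rangle_{K_\delta}\le\langle(v^*)^q\rangle_{K_0},
 \qquad\text{strictly if }\delta\ne0 .
\end{equation}
For $0<y<\pi$ put
\[
 N_\delta(y)=\int_{\mathbb R}e^{\delta x}k_y\,dx,\qquad
 A(y)=\frac1{N_0(y)}\int_{\mathbb R}k_y\,v^*(x,y)^q\,dx .
\]
Euler's product for the sine gives
\[
 \frac{k_y(x)}{k_y(0)}=\prod_{l\in\mathbb Z}\Big(1+\frac{x^2}{(y+2\pi l)^2}\Big)^{-c}
 =\mathbb E\exp\Big(-x^2\sum_{l\in\mathbb Z}\frac{\gamma_l}{(y+2\pi l)^2}\Big),
\]
where the $\gamma_l$ are independent gamma variables of shape $c$. Hence $k_y=\int g_t\,d\nu(t)$, where $g_t$ is the centered Gaussian density of variance $t$ and $\nu$ is a positive measure of mass $N_0(y)$. Now $e^{\delta x}g_t(x)=e^{\delta^2t/2}g_t(x-\delta t)$, and $\int g_t(v^*)^q\,dx$ is nonincreasing in $t$. The Hardy--Littlewood inequality in $x$ and Chebyshev's inequality in $t$ give
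\begin{equation}\label{eq:slice}
 \int_{\mathbb R}e^{\delta x}k_y(v^\circ)^q\,dx
 \le\int e^{\delta^2t/2}\Big(\int_{\mathbb R}g_t(v^*)^q\,dx\Big)d\nu(t)
 \le N_\delta(y)A(y).
\end{equation}

For $y<y'$ the ratio $k_{y'}/k_y$ strictly increases with $|x|$, and $v^*(\cdot,y')\le v^*(\cdot,y)$. Chebyshev's inequality in $|x|$ gives $A(y')\le A(y)$, strictly when $v^*(\cdot,y')\ne0$. It also shows that $N_\delta/N_0$, which is the mean of $\cosh\delta x$ under $k_y$, strictly increases with $y$ if $\delta\ne0$. Chebyshev's inequality for the measure $N_0\,dy$ therefore yields
\[
 \frac{\int_0^\pi N_\delta A\,dy}{\int_0^\pi N_\delta\,dy}
 \le\frac{\int_0^\pi N_0A\,dy}{\int_0^\pi N_0\,dy},
\]
strictly if $\delta\ne0$. Together with \eqref{eq:slice} this proves \eqref{eq:tilt}.

\emph{Step 3: a cell as an average of triangles.}
There is a positive measure $\mu$ on $\mathbb C\setminus\{0\}$ such that
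\begin{equation}\label{eq:riesz}
 \prod_j|\zeta-\xi_j|^{-2c_j}=\int|\zeta-\eta|^{-2c}\,d\mu(\eta).
\end{equation}
For one factor take a point mass. For several factors, Dirichlet's integral writes the left side as the average of $(\sum_jt_j|\zeta-\xi_j|^2)^{-c}$ over the simplex $\{t_j>0,\ \sum t_j=1\}$ with weight $\prod t_j^{c_j-1}$. Each term has the form $(|\zeta-\xi|^2+\sigma^2)^{-c}$ with $\sigma>0$. After translation and scaling, apply
\[
 (1+|\zeta|^2)^{-c}=\frac{1-c}{\pi}\int_{\mathbb C}|\zeta-\eta|^{-2c}(1+|\eta|^2)^{c-2}\,d^2\eta .
\]
Under stereographic projection, this identity says that the integral over the sphere of the power $-2c$ of the chordal distance to a point does not depend on the point. This proves \eqref{eq:riesz}, and shows that $\mu$ has a positive density when there are several factors.

Regard $y$ as a variable modulo $2\pi$. The function $|\zeta|^{2c'}|\zeta-\eta|^{-2c}$ is a multiple of the translate of $K_\delta$ by $\log\eta$. So $\langle v^q\rangle_J$ is an average of the numbers $\langle w^q\rangle_{K_\delta}$ over translates $w$ of $v$. Every translate has $w^*=v^*$. Since $K_\delta$ strictly decreases in $|y|$, the Hardy--Littlewood inequality in $y$ and \eqref{eq:tilt} give
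\[
 \langle w^q\rangle_{K_\delta}\le\langle(w^\circ)^q\rangle_{K_\delta}\le\langle(v^*)^q\rangle_{K_0}.
\]
This proves \eqref{eq:goal}, and equality requires $\delta=0$. With several factors it would also require $w=w^\circ$ for almost every translate. Then $v$ would be independent of $y$, hence zero.
\end{proof}

We call the equal sides of $I_\alpha$ its \emph{legs} and the altitude from the apex its \emph{axis}.

\begin{corollary}\label{cor:minimizer}
Every nonnegative minimizer of $\mathcal R_{I_\alpha}$ belongs to $H^2(I_\alpha)\cap C^1(\overline{I_\alpha})$ and is positive off the closed base. One such minimizer is symmetric in the axis and nonincreasing along the axis and the legs, starting from the apex.
\end{corollary}
\begin{proof}
Minimizers exist by compact embedding. A nonnegative one solves $-\Delta v=\lambda v^{q-1}$ for some $\lambda>0$, with Neumann conditions on the legs and with $v^0=1$. The right side lies in $L^p$ for every finite $p$. On a convex polygon, a weak solution with such a right side and with homogeneous Dirichlet or Neumann data on each side belongs to $W^{2,p}$ for some $p>2$, provided the type of condition changes only at acute corners \cite[Section~4.4]{grisvard}. This gives the regularity. The pullback of $v$ is superharmonic in $\Sigma$, so it is positive there. Finally, $v^*$ is also a minimizer by \eqref{eq:goal}. The lines $x=0$ and $y=0$ correspond to the axis and the legs, and $x\mapsto-x$ corresponds to reflection in the axis.
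\end{proof}

\section{Reduction to the triangle profile}\label{sec:profile}
We need three facts about $F$. Put $a=2\pi/n$.

\emph{(F1) The first derivative.}
Place the axis of $I_\alpha$ on the $x$-axis, and let $u$ be a minimizer for which $|u|^q$ has mean one. Stretching $y$ by $t=\tan(\alpha'/2)/\tan(\alpha/2)$ gives
\[
 F(\alpha')\le t\int_{I_\alpha}u_x^2+t^{-1}\int_{I_\alpha}u_y^2,
\]
with equality at $\alpha'=\alpha$. Exchanging $\alpha$ and $\alpha'$ shows that $|\log F(\alpha')-\log F(\alpha)|\le|\log t|$, so $F$ is locally Lipschitz. Wherever $F$ is differentiable, the displayed inequality implies
\begin{equation}\label{eq:derivative}
 F'(\alpha)\sin\alpha=\int_{I_\alpha}(u_x^2-u_y^2).
\end{equation}

\emph{(F2) The regular polygon.}
Fitting together $n$ copies of a symmetric minimizer on $I_a$ gives a test function on $R_n$. Hence
\begin{equation}\label{eq:regular}
 |R_n|^{2/q}\lambda_q^{\rm S}(R_n)\le nF(a).
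\end{equation}

\emph{(F3) The supporting line.}
Testing with the distance to the base gives $F(\alpha)=O(\alpha)$ as $\alpha\to0$. By Theorem~A, $F$ has a supporting line at $a$ that touches the graph only there. This line is positive at $a$ and nonpositive at $0$. So there are $s>0$ and $0\le b<a$ with
\begin{equation}\label{eq:support}
 F(\alpha)\ge s(\alpha-b)\quad(0<\alpha<\pi),\qquad\text{with equality exactly at }\alpha=a .
\end{equation}

\section{Partitions of polygons into cells}\label{sec:partition}
\subsection{Cutting along a triangulation}
We use the following case of the Knaster--Kuratowski--Mazurkiewicz lemma \cite{kkm}. If three closed sets cover a triangle and the $i$th set contains the $i$th side, then the three sets have a common point.

\begin{lemma}[The partition]\label{lem:partition}
Let $P$ be a simple polygon with $N$ sides, and let $b\ge0$ and $h>0$ satisfy $Nb+h|P|\le2\pi$. Then $P$ can be partitioned into finitely many cells $Q_i$, with bases in $\partial P$ and openings $\alpha_i\ge b+h|Q_i|$.
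\end{lemma}

\begin{proof}
A \emph{cap} is a simple polygon $C\subset P$ whose boundary is divided into two closed arcs with common endpoints, the \emph{junctions}. The \emph{Dirichlet arc} lies in $\partial P$ and has $k\ge1$ sides. At the inner vertices of the other arc, the \emph{free arc}, the angles of $C$ are less than $\pi$. Let $\Theta(C)$ be $\pi$ minus the sum of the exterior angles at these inner vertices. The cap is \emph{admissible} if
\[
 d(C):=\Theta(C)-kb-h|C|\ge0 .
\]
By the angle sum of a polygon,
\begin{equation}\label{eq:surplus}
 d(C)=k(\pi-b)-\sum_v\sigma_C(v)-h|C|,
\end{equation}
where $\sigma_C$ is the interior angle and $v$ runs over the vertices of the Dirichlet arc, junctions included. We also count $P$ as a cap with empty free arc. For it \eqref{eq:surplus} gives $d(P)=2\pi-Nb-h|P|\ge0$.

An admissible cap with $k=1$ is a cell of the required kind, since its junction angles have sum $\pi-\Theta<\pi$. It therefore suffices to cut each admissible cap $C$ with $k\ge2$ into admissible caps with fewer than $k$ Dirichlet sides.

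\emph{Case 1: $C=P$, or both junction angles are less than $\pi$.}
Triangulate $C$ by diagonals so that as few triangles as possible have all their vertices on the free arc. Then there is no such triangle. Otherwise, since $k\ge2$, one of them shares a diagonal with a triangle whose third vertex is off the free arc. The angles of $C$ at both ends of this diagonal are less than $\pi$. The two triangles thus form a convex quadrilateral, and exchanging its diagonals lowers the count.

Let $G\subset C$ be bounded by an arc $\gamma$ of $\partial C$ between two vertices and by one or two further segments. Define $d(G)$ by \eqref{eq:surplus}, using the angles and area of $G$ and counting only those sides and vertices of the Dirichlet arc of $C$ that lie in $\gamma$. We allow $G$ to degenerate to a single side of $C$, with zero angles and area. In that case $d(G)$ is $\pi-b$ or $0$, and so is nonnegative.

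The values of $d$ on the two sides of a diagonal add up to $d(C)\ge0$. Direct each edge of the dual tree away from a side with $d\ge0$, and let the closed triangle $K$ be a sink. Beyond each side $E_i$ of $K$ lies a possibly degenerate piece $W_i$, bounded by $E_i$ and an arc $\gamma_i$, with $d(W_i)\ge0$. For $O\in K$ put
\[
 G_i(O)=W_i\cup\operatorname{conv}(E_i\cup\{O\}),\qquad
 Z_i=\{O\in K:d(G_i(O))\ge0\}.
\]
The set $Z_i$ contains $E_i$, and it is closed because $d(G_i(O))$ is continuous on $K\setminus E_i$. For interior $O$ we have $\sum_id(G_i(O))=d(C)$, so the $Z_i$ cover $K$. Choose $O\in Z_1\cap Z_2\cap Z_3$.

The nondegenerate $G_i=G_i(O)$ partition $C$. Suppose $\gamma_i$ contains $k_i$ Dirichlet sides, forming $j$ arcs. Some vertex of $K$ is off the free arc, and the two Dirichlet sides at that vertex belong to different $\gamma_i$. Hence $k_i<k$. Apart from the $k_i+j$ endpoints of these sides, every vertex of $G_i$ is $O$ or lies on the free arc of $C$. The exterior angles of $G_i$ at these remaining vertices are therefore nonnegative. If $\tau$ is their sum, the angle sum of $G_i$ gives
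\[
 0\le d(G_i)\le(2-j)\pi-\tau-k_ib-h|G_i| .
\]
This excludes $j\ge2$. It also excludes $j=0$, where $\tau=2\pi$. So $j=1$, and the inequality says that $G_i$ is an admissible cap.

\emph{Case 2: the angle at a junction $A$ is at least $\pi$.}
If it equals $\pi$, transfer the Dirichlet side at $A$ to the free arc. This lowers $k$ and preserves $\Theta$. If it exceeds $\pi$, prolong the free side through $A$ until it first meets $\partial C$, at $X$. The free arc turns by less than $\pi$, so some linear function increases along it from $A$ and decreases along $AX$. Thus $X$ is not on the free arc.

The segment $AX$ cuts $C$ into two caps. One contains the old free arc, has the same $\Theta$ and has fewer than $k$ Dirichlet sides. The other has free arc $AX$, so $\Theta=\pi$, and has at most $k$ Dirichlet sides. Both are admissible. If the second has $k$ Dirichlet sides, then $X$ is interior to a side of $C$. Both its junction angles are then less than $\pi$, and Case~1 applies to it.
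\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
Scale to $|P|=1$. Let $u\ge0$ be a minimizer for $\lambda_q^{\rm S}(P)$ with $\int_Pu^q=1$. By its Euler equation, $u$ is positive in $P$, continuous on $\overline P$ and zero on $\partial P$ \cite[Ch.~8]{gt}. Take $s,b$ from \eqref{eq:support} and put $h=2\pi-nb>0$, so that $sh=nF(a)$. Apply Lemma~\ref{lem:partition}, and let $r_i>0$ be the mean of $u^q$ on $Q_i$. By Lemma~\ref{lem:cell} and \eqref{eq:support},
\begin{equation}\label{eq:chain}
 \mathcal R_{Q_i}(u)\ge F(\alpha_i)\ge s(\alpha_i-b)\ge nF(a)|Q_i| .
\end{equation}
Since $\sum|Q_i|=\sum|Q_i|r_i=1$ and $2/q\ge1$, Jensen's inequality gives
\[
 \lambda_q^{\rm S}(P)=\sum_i\mathcal R_{Q_i}(u)\,r_i^{2/q}\ge nF(a)\sum_i|Q_i|r_i^{2/q}\ge nF(a).
\]
With \eqref{eq:regular} this proves the inequality.

If equality holds, it holds throughout \eqref{eq:chain} for every $i$. The cells are then $n$ congruent isosceles triangles of opening $a$ and area $1/n$, and $u$ is a minimizer on each. By Corollary~\ref{cor:minimizer}, each closed cell meets $\partial P$ only in its base. Consider a leg of a cell, with base vertex $A$. Apart from $A$ it lies in $P$, so an initial segment of it at $A$ lies in the boundary of a second cell, and hence in a leg of that cell. As $A\in\partial P$, it is the base vertex of this second leg. The two legs have the same length, so they coincide and the two cells have the same apex. Repeating this around the apex exhausts the $n$ cells, and $P$ is a regular $n$-gon. \qed

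\section{Angular convexity}\label{sec:convexity}
It remains to prove Theorem~A. From the preceding sections we use only Corollary~\ref{cor:minimizer} and (F1).

For each $\theta=\alpha/2\in(0,\pi/2)$ fix a symmetric monotone minimizer $u$ as in Corollary~\ref{cor:minimizer}. Multiply it by a constant so that $u^q$ has mean one, and dilate the triangle so that
\begin{equation}\label{eq:pde}
 -\Delta u=u^{q-1}.
\end{equation}
Restrict $u$ to the half triangle $T=\{0<\phi<\theta,\ x<H\}$, where $(r,\phi)$ are polar coordinates at the apex. It vanishes on the base $x=H$. It has zero normal derivative on the axis and on the leg, and by reflection it is smooth up to the interiors of these two sides. We call $u$ the \emph{normalized solution} of angle $\theta$.

For $\kappa>0$ the function $\kappa u(\kappa^{(q-2)/2}\,\cdot\,)$ also satisfies \eqref{eq:pde}, on a similar triangle. We call any of these functions a \emph{solution} of angle $\theta$. For a solution $u$, let $m=\kappa^q$ be the mean of $u^q$, let $L=H/\cos\theta$ be the length of the leg, and put
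\[
 V(r)=u(r,0)\quad(0\le r\le H),\qquad U(r)=u(r\cos\theta,r\sin\theta)\quad(0\le r\le L).
\]
Extend $U$ and $V$ by zero. The boundary conditions force $\nabla u=0$ at both ends of the leg.

\subsection{Signs and identities for one triangle}
For every bounded $w\in H^1(T)$ vanishing on the base,
\begin{equation}\label{eq:ground}
 \int_Tu^{q-2}w^2\le\int_T|\nabla w|^2,\qquad\text{with equality only if $w$ is a multiple of $u$.}
\end{equation}
Indeed, test \eqref{eq:pde} with $w^2/(u+\varepsilon)$ and let $\varepsilon\downarrow0$. By Fatou's lemma, the right side of \eqref{eq:ground} exceeds the left by at least $\int_Tu^2|\nabla(w/u)|^2$.

\begin{lemma}[Signs]\label{lem:signs}
Every solution has $u_y\le0$ and $u_\phi\ge0$. Both $W=V$ on $(0,H)$ and $W=U$ on $(0,L)$ satisfy
\begin{equation}\label{eq:sub}
 W'\le0,\qquad W''+W^{q-1}\ge0 .
\end{equation}
\end{lemma}
\begin{proof}
We have $U',V'\le0$ by the choice of $u$. Let $w$ be $-u_y$ or $u_\phi=xu_y-yu_x$. The boundary conditions and $U'\le0$ give $w\ge0$ on $\partial T$, and $-\Delta w=(q-1)u^{q-2}w$ in $T$. Test this equation with the compactly supported function $(w^--\varepsilon)^+$ and let $\varepsilon\downarrow0$. We obtain $\int|\nabla w^-|^2=(q-1)\int u^{q-2}(w^-)^2$. By \eqref{eq:ground}, $w^-$ is a multiple of $u$. It vanishes on $\partial T$, so it is zero.

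Since $u_y=0$ on the axis, we get $V''+V^{q-1}=-u_{yy}\ge0$ there. Since $u_\phi=0$ on the leg, we get $u_{\phi\phi}\le0$ there, and so $U''+U^{q-1}=-U'/r-u_{\phi\phi}/r^2\ge0$.
\end{proof}

For a function $W$ of one variable put $e_m(W)=W'^2-\frac2q(W^q-m)$.

\begin{lemma}[Pohozaev identities]\label{lem:pohozaev}
Every solution satisfies
\begin{gather}
 \int_0^He_m(V)\,dr=\int_0^Le_m(U)\,dr=0,\qquad V'(H)^2>\frac{2m}q,\label{eq:force}\\
 \int_T(u_x^2-u_y^2)=\sin\theta\cos\theta\int_0^Lr\,e_m(U)\,dr.\label{eq:torque}
\end{gather}
\end{lemma}
\begin{proof}
By \eqref{eq:pde}, the symmetric matrix field
\[
 \mathcal S=\Big(|\nabla u|^2-\frac2q(u^q-m)\Big)\mathrm{Id}-2\,\nabla u\otimes\nabla u
\]
is divergence free. It is continuous on $\overline T$, and its trace $-\frac4q(u^q-m)$ has integral zero. On each side $\mathcal S\nu=p\nu$, where $\nu$ is the outer normal. Here $p=e_m(V)$ on the axis, $p=e_m(U)$ on the leg and $p=2m/q-u_x^2$ on the base.

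Apply the divergence theorem to $z\mapsto\mathcal S(z)(z-z_0)$, where $z_0$ is a vertex of $T$. Only the opposite side contributes to the boundary integral. Thus $p$ has integral zero over each side. This gives the two identities in \eqref{eq:force} and shows that $u_x^2$ has mean $2m/q$ on the base. Because $u_y\le0$, the function $|u_x(H,y)|$ is nonincreasing in $y$. It vanishes at the top of the base, so $V'(H)^2$ exceeds that mean. The divergence theorem for the product of $\mathcal S$ with the vector $(0,y)$ gives \eqref{eq:torque}.
\end{proof}

\subsection{Comparing two openings}
\begin{lemma}[The apex controls the sides]\label{lem:nodal}
Let $u_1,u_2$ be solutions of angles $\theta_1<\theta_2$.
\begin{itemize}
\item[(a)] If $u_1(0)\ge u_2(0)$, then $V_1\ge V_2$. In particular $H_1\ge H_2$.
\item[(b)] If $u_2(0)\ge u_1(0)$, then $U_2\ge U_1$. In particular $L_2\ge L_1$.
\end{itemize}
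\end{lemma}
\begin{proof}
By rescaling one solution and letting $\kappa\to1$, we may assume that the inequality at the apex is strict. In (a) put $w=u_1-u_2$. In (b) rotate $T_1$ and $u_1$ about the apex by $\phi_0=\theta_2-\theta_1$, so that the legs lie on one ray, and put $w=u_2-u_1$. In both cases $w(0)>0$.

The boundary of the convex polygon $\Omega=T_1\cap T_2$ consists of a segment $S=[0,Z]$ on the common ray, a second segment $S'$ from the apex, and a closed arc $B$ contained in the two bases. We have $\partial_\nu w=0$ on $S$. On $S'$ we have $\partial_\nu w=-r^{-1}\partial_\phi u_2\le0$ by Lemma~\ref{lem:signs}.

The set $B\cap\{w>0\}$ is either empty or an arc containing $Z$. Indeed, the sign of $w$ at a point of $B$ depends only on which base is farther from the apex in that direction. In (a) the bases are parallel. In (b) the distance to the second base divided by the distance to the first is a constant times $\cos(\phi-\phi_0)/\cos\phi$, which increases towards $S$.

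Suppose the conclusion fails. Then $w(X)<0$ at some $X\in S$. Let $\omega_+$ and $\omega_-$ be the components of $\{w\ne0\}$ in $\overline\Omega$ that contain $0$ and $X$. If $\omega_+$ misses $B$, put $\omega=\omega_+$. Otherwise $\omega_+$ contains a path from $0$ to $Z$. This path separates $X$ from $S'\cup B$, so $\omega_-$ misses $S'\cup B$, and we put $\omega=\omega_-$.

In either case the Lipschitz function $f=w\mathbf 1_\omega$ vanishes on $B$, and $f\,\partial_\nu w\le0$ on $\partial\Omega$. Green's formula gives
\[
 \int_\Omega|\nabla f|^2\le\int_\omega(u_1^{q-1}-u_2^{q-1})(u_1-u_2)\le\int_\Omega u_1^{q-2}f^2,
\]
where the last step holds because $t^{q-2}$ is nonincreasing. Extend $f$ by zero to $T_1$. By \eqref{eq:ground} it is a nonzero multiple of $u_1$. This is impossible, since $f$ vanishes on the other one of $\omega_\pm$.
\end{proof}

\begin{lemma}[The apex value increases]\label{lem:apex}
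Normalized solutions of angles $\theta_1<\theta_2$ satisfy $u_1(0)\le u_2(0)$. Equality is possible only if $H_1=H_2$.
\end{lemma}
\begin{proof}
Suppose $u_1(0)\ge u_2(0)=:M$. Rescale $u_1$ so that $u_1(0)=M$. The mean of $u_1^q$ is now some $m\le1$, and we must show that $m=1$ and $H_1=H_2$. Lemma~\ref{lem:nodal}(a) gives $V_1\ge V_2$ and $H_1\ge H_2$.

Since $V_1$ is monotone and $C^1$ on $[0,H_1]$, the relation $g(V_1)=-V_1'$ defines a continuous function $g$ on $[0,M]$. Put $\Pi(t)=g(t)^2+\frac2qt^q$. By \eqref{eq:sub}, $\Pi(V_1)=V_1'^2+\frac2qV_1^q$ is nonincreasing in $r$, so $\Pi$ is nondecreasing. In particular $\Pi\ge\Pi(0)>2m/q$ by \eqref{eq:force}.

For $i=1,2$ we have $V_i'^2\ge-2g(V_i)V_i'-g(V_i)^2$, with equality for $i=1$. Insert this in the first identity of \eqref{eq:force}, and use $\Pi(V_2)\le\Pi(V_1)$:
\[
 0=2\int_0^Mg\,dt+\int_0^{H_1}\Big(\frac{2m}q-\Pi(V_1)\Big)dr,\qquad
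 0\ge2\int_0^Mg\,dt+\int_0^{H_2}\Big(\frac2q-\Pi(V_1)\Big)dr .
\]
Subtraction gives
\[
 0\ge\frac2q(1-m)H_2+\int_{H_2}^{H_1}\Big(\Pi(V_1)-\frac{2m}q\Big)dr .
\]
The integrand is positive, so $m=1$ and $H_1=H_2$.
\end{proof}

\subsection{Proof of Theorem A}
For the normalized solution of angle $\theta$ put
\[
 \Psi_\theta(r)=-\int_0^re_1(U)\qquad(0\le r\le L).
\]
By \eqref{eq:force}, $\Psi_\theta(L)=0$. Equations \eqref{eq:derivative} and \eqref{eq:torque} give, for almost every $\theta$,
\begin{equation}\label{eq:slope}
 F'(2\theta)=\int_0^Lr\,e_1(U)\,dr=\int_0^L\Psi_\theta\,dr .
\end{equation}
Since $F$ is locally Lipschitz, it suffices to show that the last integral strictly increases with $\theta$.

Let $\theta_1<\theta_2$. Lemmas~\ref{lem:apex} and~\ref{lem:nodal}(b) give $U_1\le U_2$ and $L_1\le L_2$. On $[0,L_1)$ put $\psi=(U_2^2-U_1^2)/U_2\ge0$. Picone's identity and the concavity of $t^{q/2}$ give
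\[
 U_1'^2-U_2'^2+\psi'U_2'=\Big(U_1'-\frac{U_1U_2'}{U_2}\Big)^2\ge0,\qquad
 \frac2q(U_2^q-U_1^q)\ge\psi\,U_2^{q-1}.
\]
Add these and integrate by parts, using $U_2'(0)=0$. By \eqref{eq:sub},
\begin{equation}\label{eq:Psi}
 \Psi_{\theta_2}(r)-\Psi_{\theta_1}(r)\ge-\psi(r)U_2'(r)+\int_0^r\psi\,(U_2''+U_2^{q-1})\ge0
\end{equation}
for $r<L_1$. By continuity, $\Psi_{\theta_2}(L_1)\ge0$.

Next we show that $\Psi_{\theta_2}\ge0$ on all of $[L_1,L_2]$. Testing \eqref{eq:pde} with $u$ gives $F(2\theta)=2|T|=L^2\sin\theta\cos\theta$, so $L$ depends continuously on $\theta$. Every $r\in[L_1,L_2)$ is therefore the leg length for some angle in $[\theta_1,\theta_2)$. The preceding paragraph, with that angle in place of $\theta_1$, gives $\Psi_{\theta_2}(r)\ge0$. Together with \eqref{eq:Psi} this proves
\[
 \int_0^{L_2}\Psi_{\theta_2}\,dr\ge\int_0^{L_1}\Psi_{\theta_1}\,dr .
\]

The inequality is strict. If $u_1(0)<u_2(0)$, then $\Psi_{\theta_2}'(0)>\Psi_{\theta_1}'(0)$. Otherwise $H_1=H_2$ by Lemma~\ref{lem:apex}, so $L_1<L_2$, and $\Psi_{\theta_2}>0$ just to the left of $L_2$ because $\Psi_{\theta_2}'(L_2)=-2/q$. This proves Theorem~A and completes the proof of Theorem~\ref{thm:main}. \qed

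\begin{remark}
For $q=2$ and $\theta=\pi/4$ the normalized solution is $2\cos(x/\sqrt2)\cos(y/\sqrt2)$. Here $L=\pi$, $U=1+\cos r$ and $e_1(U)=-\cos2r-2\cos r$. Formula \eqref{eq:slope} gives $F'(\pi/2)=4$, in agreement with \cite{wang}.
\end{remark}

\end{document}
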